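\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\def\A{{\mathbf A}}\def\F{{\mathbf F}}\def\G{{\mathbf G}}
\def\P{{\mathbf P}}\def\Q{{\mathbf Q}}\def\R{{\mathbf R}}\def\Z{{\mathbf Z}}
\let\eps\varepsilon
\def\tr{{\mathrm{triv}}}\def\fin{{\mathrm{fin}}}
\def\Re{\operatorname{Re}}\def\Res{\operatorname{Res}}

\title[The error term in Manin's conjecture]
{The error term in Manin's conjecture for equivariant
compactifications of the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the best exponent, in mean square, for the error term in
Manin's conjecture on every smooth equivariant compactification of
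$\G_a^2$ over $\Q$ which is not a form of $\P^1\times\P^1$.
The upper bound uses the Riemann hypothesis.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective equivariant compactification of $\G_a^2$
over $\Q$. Fix an adelic metric on $K_X^{-1}$ which is locally constant at
the finite places, comes from a model at almost all of them, and is Lipschitz
at the real place. Smooth metrics and maximum norms are both allowed.
Let $H=\prod_vH_v$ be the associated height, where $H_v^{-1}$ is the
$v$-adic norm of a non-zero invariant section, and put
\[
N(B)=\#\{x\in\Q^2: H(x)\le B\},\qquad Z(s)=\sum_{x\in\Q^2}H(x)^{-s}.
\]
The conjectures of Manin and Peyre \cite{FMT,Pe} predict the leading term
of $N(B)$.

Chambert-Loir and Tschinkel \cite{CT1} established this prediction for the
blow-up $X_r$ of $\P^2$ in $r$ rational points of the line at infinity, by
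continuing $Z(s)$ beyond its pole at $1$. In \cite{CT2} they treated all
equivariant compactifications of vector groups, with smooth metrics, and
obtained
\[
N(B)=BP(\log B)+E(B),
\]
where $P$ is a polynomial and $E(B)\ll B^{1-\delta}$ for an unspecified
$\delta>0$. (For Lipschitz metrics, $P$ is constructed in
Section~\ref{s:error}.) Explicit savings are known for particular surfaces.
For a quartic del Pezzo surface of type $\mathbf D_5$, de la Bret\`eche and
Browning \cite{BB} reach every $\delta<1/12$ and indicate that $1/11$ is
possible; Loughran \cite{Lo} treats a sextic of type $\mathbf A_2$. Outside
this class, de la Bret\`eche and Swinnerton-Dyer \cite{BS} analysed the
lower order terms for a toric cubic surface, under the Riemann hypothesis.

In this paper we find the true size of $E$. As in the divisor problem
\cite[Ch.~XII]{Ti}, we measure it by
\[
\Theta(E)=\inf\Big\{\theta:\ \frac1B\int_B^{2B}|E(y)|^2\,dy\ll
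B^{2\theta}\Big\}.
\]
Let $D_\alpha$ ($\alpha\in\mathcal A$) be the geometric components of the
boundary. Write $-K_X=\sum\rho_\alpha D_\alpha$ and $\rho=\max\rho_\alpha$,
and define
\[
\theta_X=1-\min_{\varnothing\ne A\subset\mathcal A}
\frac{|A|+1}{2\sum_{\alpha\in A}\rho_\alpha}.
\]
We call $H$ \emph{flat} if $H_\infty$ is constant on a subset of $\R^2$ of
positive measure. Every $X$ has flat heights, even with smooth metrics.
For $b\in\R^2$, replacing $H_\infty(x)$ by $H_\infty(x+b)$ gives another
height $H_b$, with corresponding functions $N_b$, $Z_b$, $E_b$.

Let $K$ be the smallest field over which every $D_\alpha$ is defined.
By (RH) we mean the Riemann hypothesis for the Dedekind zeta functions of
the subfields of $K$. For abelian $K$, in particular for $K=\Q$, it follows
from the formally verified theorem released by Alp\"oge, with Claude, in
November 2026 (see \cite[Theorem~1.1]{Ba}). A proof for all number fields is
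announced in \cite{ERH}. Granting these works, all our statements are
unconditional. As they are very recent, we mark each use of (RH).

\begin{theo}\label{t:main}
Suppose that $X$ is not a form of $\P^1\times\P^1$.
\begin{enumerate}
\item Under \textup{(RH)}, $\Theta(E)\le\theta_X$ for every height $H$.
Consequently $(s-1)^{\operatorname{rk}\operatorname{Pic}X}Z(s)$ is
holomorphic for $\Re(s)>\theta_X$, and
$E(B)\ll B^{(1+2\theta_X)/3+\eps}$.
\item Assume \textup{(RH)} or $K=\Q$, and let $H$ be flat. Then
$\Theta(E_b)\ge\theta_X$ for all $b$ outside a meagre subset of $\R^2$.
If $\theta_X>\max(5/7,1-1/\rho)$, this holds for all $b$.
\end{enumerate}
\end{theo}

The multiplicities $\rho_\alpha$ are $3,2,\dots,2$ on $X_r$, and
$6,5,4,4,3,2$ on the desingularized quartic of \cite{BB}. In both cases
$K=\Q$, and maximum norms give $H_\infty=1$ near the origin. Hence:

\begin{coro}
Under \textup{(RH)}, for the heights defined by maximum norms,
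$\Theta(E)=(3r+4)/(4r+6)$ on $X_r$ for $r\ge3$, and $\Theta(E)=33/38$
on the quartic del Pezzo surface of \cite{BB}.
\end{coro}

The height of \cite{CT1} uses Euclidean norms, and has a smaller exponent.
The $r$ points are given by primitive linear forms
$\ell_1,\dots,\ell_r\in\Z[x_1,x_2]$. ``Almost all'' refers to a proportion
tending to $1$ of the $r$-tuples with $\|\ell_k\|\le M$, as $M\to\infty$.

\begin{theo}\label{t:p2}
Let $r\ge3$, equip $X_r$ with the height of \cite{CT1}, and put
$\theta_r'=(3r+2)/(4r+6)$. For almost all $(\ell_k)$:
\begin{enumerate}
\item under \textup{(RH)}, $\Theta(E)\le\max(2/3,\theta'_r)$ and
$E(B)\ll B^{3/4+\eps}$;
\item unconditionally, $\Theta(E)\ge\theta'_r$ if $r\ge7$.
\end{enumerate}
If $r\ge17$, then \textup{(2)} holds for all $(\ell_k)$ and all smooth metrics.
\end{theo}

Since $\theta_r'\to3/4$, the pointwise exponent $3/4$ is the best one which
is independent of $r$. The last corollary of \cite{CT1}, in the arXiv version
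of February 1999, asserts that $E(B)\ll B^{2/3+\eps}$. By
Theorem~\ref{t:p2}, this fails for $r\ge7$.

We use the Poisson formula and the division into generic and special
characters from \cite{CT1}, and the logarithmic vector fields of \cite{CT2}.
The main new step is a bound for the sum over generic characters in a range
where the local heights are no longer integrable. It combines square root
cancellation at the finite places with Parseval's formula on $\R^2/\Z^2$,
whose use in lattice point problems goes back to Kendall \cite{Ke}. This
reduces the problem to the volume of adelic height balls, which is a divisor
problem. The closest earlier result of this kind is \cite[Theorem~1]{BB},
proved for one surface by means of its universal torsor.

Throughout, $s=\sigma+it$. Implied constants may depend on $X$, $H$, $\eps$,
and locally boundedly on $\sigma$.

\section{Geometry}\label{s:geom}

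\subsection*{The boundary}
Over $\bar\Q$, the surface $X$ is obtained from $\P^2$ or a Hirzebruch
surface $\F_n$ by successively blowing up fixed points
\cite[Prop.~5.1, 5.2]{HT}. So its boundary is a tree of smooth rational
curves with normal crossings. The multiplicities are $3$ on $\P^2$ and
$2,n+2$ on $\F_n$, and blowing up the only fixed point of $\F_0$ creates a
multiplicity $3$. From now on $X$ is not a form of $\F_0$, so $\rho\ge3$. Put
\[
\sigma_1=1-\frac3{2\rho}\ge\frac12,\qquad \sigma_2=1-\frac1\rho\ge\frac23,
\]
\[
e_\alpha(s)=1+\rho_\alpha(s-1),\qquad
\mu(\sigma)=\sum_{\alpha\in\mathcal A}\max\big(0,\tfrac12-e_\alpha(\sigma)\big).
\]
The definition of $\theta_X$ gives $\mu(\theta_X)=1/2$ and
\begin{equation}\label{e:A}
\sum_{\alpha\in A}e_\alpha(\sigma)>\frac{|A|-1}2
\qquad(\sigma>\theta_X,\ A\neq\varnothing).
\end{equation}
It also gives $\theta_X\ge\sigma_2$ in all cases, $\theta_X\ge5/7$ if
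$|\mathcal A|\ge3$, and $\theta_X=7/10$ for $\F_1$.

\subsection*{Blow-ups}
Let $\P^2$ carry the translation action, with line at infinity $D_0$. Let
$Y'\to X$ be the minimal resolution of the equivariant map
$X\dashrightarrow\P^2$. Over $\bar\Q$, the morphism $Y'\to\P^2$ is a sequence
of blow-ups of fixed points. Let $\Sigma\subset D_0(\bar\Q)$ be the finite
set of points of $\P^2$ which are blown up.

For $\xi\in\Sigma$ choose linear coordinates $x_1,x_2$ over $\Q(\xi)$ such
that $x_2$ vanishes at $\xi$, with dual vector fields
$\partial_1,\partial_2$. On the blow-up of $\xi$, the exceptional curve
$D_\xi$ meets $D_0$ at a point $n_\xi$. Local coordinates are
$(1/x_2,x_2/x_1)$ at $n_\xi$ and $(1/x_1,x_2)$ along the rest of $D_\xi$.
Thus $n_\xi$ is the only fixed point of $D_\xi$.

Let $Y$ be obtained from $Y'$ by blowing up those $n_\xi$ which have not yet
been blown up. Denote its boundary components by $D_\beta$, their local
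equations by $z_\beta$, and the order of the pole of $dx_1\wedge dx_2$ along
$D_\beta$ by $\rho_\beta$. A boundary point of $Y$ is of one of three types.
\begin{enumerate}
\item[(I)] It does not lie above $\Sigma$. Near it, $Y=\P^2$.
\item[(II)] It lies on some $D_\xi$, but not above $n_\xi$.
\item[(III)] It lies above some $n_\xi$. Near it, up to units,
\[
x_1=\prod z_\beta^{-m_\beta},\qquad x_2=\prod z_\beta^{-k_\beta}.
\]
Here $(m_\beta,k_\beta)$ is $(1,1)$ for $D_0$ and $(1,0)$ for $D_\xi$. At
least one component through the point is contracted to $n_\xi$, and such a
component has $m_\beta>k_\beta\ge1$.
\end{enumerate}
The components through a boundary point are defined over any field of
definition of that point, since adjacent components are at different
distances from $D_0$ in the tree.

Let $\sum\lambda_\beta D_\beta$ be the pull-back of
$\sum\rho_\alpha D_\alpha$, and extend our notation by
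$e_\beta(s)=\lambda_\beta s-\rho_\beta+1$. We have
$\lambda_\beta\ge\rho_\beta$, strictly if $D_\beta$ is exceptional over $X$.
In particular $\lambda_0\ge3$ and $\lambda_\xi\ge2$.

\begin{lem}\label{l:e}
If $\sigma>\sigma_1$, then $e_\beta(\sigma)>-1/2$ for all $\beta$, and
$e_\xi(\sigma)>0$ for $\xi\in\Sigma$. If $\sigma>\sigma_2$, then
$e_\beta(\sigma)>0$ for all $\beta$.
\end{lem}
\begin{proof}
We first show that $\rho_\beta\le\rho+1$ on $Y'$. Work over $\bar\Q$, and let
$X\to X_0$ be as above, with $X_0=\P^2$ or $\F_n$. The base points of
$X\dashrightarrow\P^2$ are among the infinitely near base points of
$X_0\dashrightarrow\P^2$. So it suffices to resolve the latter map with
multiplicities at most $\rho+1$.

For $n\ge1$, the surface $\F_n$ has two structures, distinguished by whether
the action on the fibre at infinity is trivial \cite[Prop.~5.5]{HT}. In the
trivial case, the boundary consists of the toric divisors along which
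$(x_1,x_2)$ have poles of orders $(1,0)$ and $(n,1)$. We resolve the map by
inserting the divisors $(j,1)$ for $1\le j<n$, of multiplicities $j+2$. The
other structure is the elementary transform of the first structure on
$\F_{n+1}$ at the point $x_1/x_2^{n+1}=1$ of the fibre at infinity. It
therefore requires multiplicities at most $n+3$. Finally, the blow-up of
$\P^2$ or $\F_0$ at a fixed point has multiplicities at most $3$ and
dominates $\F_1$, so these cases require multiplicities at most $4$.

Since $e_\xi(\sigma)\ge2\sigma-1$, it remains to check that
$e_\beta(1-\delta)\ge1-\rho\delta$ for $0\le\delta\le1/2$. This is clear for
the components of $X$. For the other components of $Y'$,
\[
e_\beta(1-\delta)\ge2-(\rho_\beta+1)\delta\ge2-(\rho+2)\delta\ge1-\rho\delta.
\]
For a component created by $Y\to Y'$, we have $e_\beta=e_0+e_\xi\ge e_0$.
\end{proof}

A vector field is \emph{logarithmic} if it is regular and tangent to the
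boundary. By equivariance, $\partial_1$ and $\partial_2$ are logarithmic.

\begin{lem}\label{l:vf}
Let $z$ be a reduced local equation of the boundary. At a point of type
\textup{II} or \textup{III}, the field $z^{-1}\partial_1$ is logarithmic. At
a point of type \textup{I}, the field $z^{-1}\partial$ is logarithmic for
every invariant $\partial$.
\end{lem}
\begin{proof}
Logarithmic fields form a locally free sheaf, so we may argue at the generic
point of each component. For $D_0$ and $D_\xi$, use the coordinates
$(1/x_1,x_2/x_1)$ and $(1/x_1,x_2)$. For any other component put
$\vartheta=z_\beta\,\partial/\partial z_\beta$. Then
$\partial_1=(\vartheta-(\vartheta x_2)\partial_2)/\vartheta x_1$, and the
functions $\vartheta x_1$, $\vartheta x_2$ have poles of orders
$m_\beta>k_\beta$.
\end{proof}

\section{Heights, Poisson formula}

The function $H_\fin=\prod_pH_p$ is invariant under a compact open subgroup
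\cite[\S3]{CT2}. After rescaling the coordinates, it is invariant under
$\hat\Z^2$. Write $h=H_\infty$. Near a boundary point of $Y(\R)$, we have
$h=e^g\prod|z_\beta|^{-\lambda_\beta}$ with $g$ Lipschitz. Hence the
derivative of $\log h$ along a logarithmic field is bounded, and
\begin{equation}\label{e:lip}
|\log h(x+b)-\log h(x)|\ll|b|\qquad(x,b\in\R^2).
\end{equation}

Let $\psi=\prod\psi_v$ be the standard character of $\A/\Q$, with
$\psi_\infty(x)=e^{-2\pi ix}$. Put $\psi_a(x)=\psi(\langle a,x\rangle)$ and
\[
\hat H(s;a)=\int_{\A^2}H(x)^{-s}\psi_a(x)\,dx
=\hat H_\infty(s;a)\hat H_\fin(s;a),\qquad Z_\tr(s)=\hat H(s;0).
\]
For $\sigma>1$ the series $Z_b(s)$ converges absolutely, by
\cite[Theorem~0.1]{CT2} and comparison with a smooth metric. It is a function
of $b\in\R^2/\Z^2$ with Fourier coefficients $\hat H(s;a)$. By \eqref{e:lip},
\begin{equation}\label{e:Zb}
Z_b(s)\ll1,\qquad Z_b(s)-Z_{b'}(s)\ll|s|\,|b-b'|\qquad(\sigma>1).
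\end{equation}
We use the Poisson formula in the form
\begin{equation}\label{e:poisson}
\int_{\R^2} Z_b(s)\phi(b)\,db=\sum_{a\in\Z^2}\check\phi(a)\hat H(s;a),
\end{equation}
where $\phi\in C_c^\infty(\R^2)$ and
$\check\phi(a)=\int\phi(b)e^{2\pi i\langle a,b\rangle}db$.

In the coordinates attached to $\xi$, write
$\langle a,x\rangle=a_1x_1+a_2x_2$ and put $L_\xi(a)=a_1$. A non-zero
$a\in\Z^2$ is \emph{special for $\xi$} if $L_\xi(a)=0$; then $\xi$ is unique
and rational. It is \emph{generic} if it is not special.

\section{Non-trivial characters}

\subsection*{Some integrals of characters}

\begin{lem}\label{l:osc}
Let $m>k\ge1$, and let $q\in\Z_p$ satisfy $|q|<\Delta:=|mk(m-k)|_p$. Let
\[
F(u)=c_1u^{-m}g_1(u)+c_2u^{-k}g_2(u),\qquad g_i\in1+qu\,\Z_p[[qu]],
\]
where $c_i\in\Q_p$ and $\max(|c_1|,|c_2|)=p^j$.
\begin{enumerate}
\item The integral of $\psi_p\circ F$ over any disc in $\Z_p^*$ is
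$O_{m,p}(p^{-j/2})$.
\item If $p>m$, its integral over $\Z_p^*$ is $O_m(p^{-j/2})$. It vanishes if
moreover $j\ge2$ and $|c_1|\ne|c_2|$.
\end{enumerate}
\end{lem}
\begin{proof}
The case $j\le0$ is trivial. For $j=1$, (1) is trivial and (2) is Weil's
bound for a polynomial of degree at most $m$ in $1/u$. Let $j\ge2$. Put
$f=p^jF$, $A_1=p^jc_1u^{-m}$, $A_2=p^jc_2u^{-k}$ and $\vartheta=u\,d/du$. Then
\[
\vartheta f\equiv-mA_1-kA_2,\qquad \vartheta^2f\equiv m^2A_1+k^2A_2\pmod q,
\]
so $\max(|f'|,|f''|)\ge\Delta$ on $\Z_p^*$. On a disc of radius
$p^{-\lceil j/2\rceil}$ the function $F$ is affine modulo $\Z_p$, and the
integral vanishes unless $|f'|\le p^{-\lfloor j/2\rfloor}$ there. By Hensel's
lemma this inequality defines a set of measure $O_{m,p}(p^{-j/2})$. This
proves (1), smaller discs being estimated trivially.

If $p>m$, then $f'$ has at most $m$ zeros modulo $p$, all simple, and none if
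$|c_1|\ne|c_2|$. Each gives one disc of radius $p^{-\lfloor j/2\rfloor}$, over
which the integral has modulus $p^{-j/2}$. (For odd $j$ it is a quadratic
Gauss sum.)
\end{proof}

\subsection*{The local Fourier transforms at the finite places}

\begin{prop}\label{p:fin}
\begin{enumerate}
\item If $a$ is generic, then $\hat H_\fin(s;a)$ extends holomorphically to
$\sigma>\sigma_1$, where it is $O(\gcd(a)^{1/2}|a|^\eps)$.
\item If $a$ is special for $\xi$, then $\hat H_\fin(s;a)/\zeta(e_\xi(s))$
extends holomorphically to $\sigma>\sigma_2$, where it is $O(|a|^\eps)$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Decomposition of the domain.} Let $S$ be a finite set of primes outside
which all the data of Section~\ref{s:geom} have good reduction, the metric
comes from the model, and $p>m_\beta$ for all $\beta$. Let $p\notin S$. Then
$H_p=1$ on $\Z_p^2$, and on the residue disc of a boundary point
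\[
H_p^{-s}\,dx=\prod|z_\beta|^{e_\beta(s)-1}\,dz.
\]
Let $\mathbf v=(v_\beta)$ be a family of positive integers indexed by one
component or by two adjacent ones. Let $U(\mathbf v)$ be the set of points
whose reduction lies on exactly these components and for which
$|z_\beta|=p^{-v_\beta}$. These sets partition $\Q_p^2\setminus\Z_p^2$. Each
has a well defined type, and $H_p$ is constant on it. Put
\[
I(\mathbf v)=\int_{U(\mathbf v)}H_p^{-s}\psi_a\,dx,\qquad
w(\mathbf v)=\prod p^{-e_\beta(\sigma)v_\beta},\qquad
v'=\sum_{\beta\notin\Sigma}v_\beta.
\]
The trivial bound is $I(\mathbf v)\ll w(\mathbf v)$. We claim that, uniformly
in $p$,
\begin{equation}\label{e:cell}
I(\mathbf v)\ll w(\mathbf v)\big(\|a\|_p\,p^{v'}\big)^{-1/2}.
\end{equation}

In type I, the set $U(v)$ is the complement in $p^{-v}\Z_p^2$ of $O(1)$
proper subgroups containing $p^{1-v}\Z_p^2$. So $I(v)=0$ if
$\|a\|_pp^v\ge p^2$, and $I(v)\ll w(v)/p$ if $\|a\|_pp^v=p$. Otherwise the
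trivial bound suffices. In type II, $U(v)=\{|x_1|=p^v,\ |x_2|\le1\}$ and
$v'=0$, so it suffices again.

In type III, choose a component with $m_\beta>k_\beta\ge1$. On each residue
disc put $z_\beta=p^{v_\beta}u$ and fix the other coordinate. Then
$\langle a,x\rangle$ has the form of Lemma~\ref{l:osc}, with
$|c_i|=|a_ix_i|$. Since $|x_1|>|x_2|\ge p^{v'}$, we obtain \eqref{e:cell}.

By Lemma~\ref{l:e}, the sum of the $I(\mathbf v)$ therefore continues
$\hat H_p(s;a)$ to $\sigma>\sigma_1$, and
\begin{equation}\label{e:local}
\hat H_p(s;a)\ll\|a\|_p^{-1/2}.
\end{equation}

\emph{Bad reduction.} The same holds for $p\in S$. Use a locally constant
partition of unity on $Y(\Q_p)$ subordinate to small charts. Charts away from
the boundary or of type II give absolutely convergent integrals. In a chart
of type I, the restriction of the amplitude to $\|x\|_p=p^v$ is invariant
under $p^{C-v}\Z_p^2$ for a constant $C$. So it contributes only if
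$\|a\|_pp^v\le p^C$. In a chart of type III, the amplitude is constant on
discs of a fixed radius in $u$, and Lemma~\ref{l:osc}(1) applies. In both
cases we recover \eqref{e:cell}.

\emph{The remaining primes.} Let $S(a)$ consist of $S$, the divisors of
$\gcd(a)$, and the primes at which some non-zero $L_\xi(a)$ is not a unit.
Their product is $\ll|a|^{O(1)}$, so $C^{|S(a)|}\ll|a|^\eps$ for every fixed
$C$. Let $p\notin S(a)$. In type I only $v=1$ contributes. Above a point
$\xi$ with $L_\xi(a)\ne0$, the integrals of type III vanish by
Lemma~\ref{l:osc}(2), and in type II the integral of $\psi_a$ over $U(v)$ is
$-1$ for $v=1$ and $0$ otherwise.

Suppose that $a$ is generic. The integral of $\psi_a$ over $p^{-1}\Z_p^2$ is
zero, so its integral over the set $U(1)$ of type I is $|\Sigma(\Q_p)|-1$.
Hence $\hat H_p(s;a)=1+O(p^{-2\sigma})$. With \eqref{e:local} for
$p\in S(a)$, this proves (1).

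Suppose that $a$ is special for $\xi$ and $\sigma>\sigma_2$. The sets of type
II above $\xi$ contribute $(1-1/p)\sum_{v\ge1}p^{-ve_\xi(s)}$. In type III
above $\xi$ we have $c_1=0$, so the integral over $u$ vanishes unless
$|x_2|=p$. In that case $k_\beta=v_\beta=1$ and it equals $-1/p$. Thus
$I(\mathbf v)\ll w(\mathbf v)/p$ except in type II above $\xi$, and
\[
(1-p^{-e_\xi(s)})\hat H_p(s;a)=1+O\big(p^{-1-\min e_\beta(\sigma)}\big).
\]
For $p\in S(a)$ the trivial bound gives $\hat H_p(s;a)\ll1$. This proves (2).
\end{proof}

\subsection*{The archimedean place and the sum over characters}
For $\xi\in\Sigma(\Q)$, put
\[
Z_{\xi,b}(s)=\sum_{a\text{ special for }\xi}
e^{2\pi i\langle a,b\rangle}\hat H(s;a)=\zeta(e_\xi(s))\,W_{\xi,b}(s).
\]

\begin{prop}\label{p:sum}
\begin{enumerate}
\item For generic $a$, the function $\hat H(s;a)$ extends holomorphically to
$\sigma>\sigma_1$. There, for $M\ge1$,
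\[
\sum_{a\text{ generic},\ |a|\le M}|\hat H(s;a)|\ll|s|\,M^\eps.
\]
\item The series $W_{\xi,b}(s)$ converges to a holomorphic function for
$\sigma>\sigma_2$. Uniformly in $b$ and $b'$,
\begin{gather*}
W_{\xi,b}(s)\ll|s|^{\rho(1-\sigma)/2+\eps}\qquad(\sigma_2<\sigma\le1),\\
W_{\xi,b}(1)-W_{\xi,b'}(1)\ll|b-b'|^{1-\eps}.
\end{gather*}
\end{enumerate}
\end{prop}
\begin{proof}
Take a finite smooth partition of unity on $Y(\R)$ subordinate to charts, and
refine it dyadically in each boundary coordinate. On the support of a piece
$\chi$ we have $|z_\beta|\asymp1/R_\beta$, with $R_\beta\ge1$ a power of $2$.
Set $R_\beta=1$ for the components which miss the chart, and
\[
R=\prod R_\beta,\qquad V_\chi=\prod R_\beta^{-e_\beta(\sigma)},\qquad
u_\chi=\chi h^{-s}.
\]
Define $\|a\|_\chi=\max(|a|,R|L_\xi(a)|)$ in a chart of type II or III, and
$\|a\|_\chi=R|a|$ otherwise.

Invariant fields are logarithmic, so a bounded translation changes the
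distance to each $D_\beta$ by a bounded factor. Hence the unit neighbourhood
of the support of $\chi$ in $\R^2$ has area
$O(\prod R_\beta^{\rho_\beta-1})$. This also bounds the number of points of
any coset of $\Z^2$ in the support. So the periodization of $u_\chi$ is
$O(V_\chi)$, and those of its first derivatives are $O(|s|V_\chi)$. For the
derivatives listed in Lemma~\ref{l:vf}, we gain a factor $R$. Parseval's
formula gives
\begin{equation}\label{e:pars}
\sum_{a\in\Z^2}\Big(1+\frac{\|a\|_\chi^2}{|s|^2}\Big)|\hat u_\chi(a)|^2
\ll V_\chi^2.
\end{equation}

(1) The symmetric convex set $\|a\|_\chi\le y$ has area $O(y^2/R)$, so it
contains $O(1+y^2/R)$ primitive vectors. For generic $a$, Roth's theorem
gives $|a|\,|L_\xi(a)|\gg|a|^{-\eps}$; this is trivial if $\xi$ is rational.
So the set contains a generic $a$ with $|a|\le M$ only if
$y^2/R\gg M^{-\eps}$. It therefore contains $O(M^\eps y^2/R)$ primitive
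generic vectors with $|a|\le M$. Summing dyadically over $1\le y\ll MR$, and
then over $\gcd(a)$, we find
\[
\sum_{a\text{ generic},\ |a|\le M}\frac{\gcd(a)}{\|a\|_\chi^2}
\ll M^\eps R^{-1+\eps}.
\]
By \eqref{e:pars} and the Cauchy--Schwarz inequality,
\[
\sum_{a\text{ generic},\ |a|\le M}\gcd(a)^{1/2}|\hat u_\chi(a)|
\ll|s|M^\eps\prod R_\beta^{-e_\beta(\sigma)-1/2+\eps}.
\]
By Lemma~\ref{l:e}, the sum over $\chi$ converges for $\sigma>\sigma_1$. Thus
$\hat H_\infty(s;a)=\sum_\chi\hat u_\chi(a)$ extends holomorphically, and
Proposition~\ref{p:fin}(1) gives the claim.

(2) For $\sigma>\sigma_2$ the sum of the $V_\chi$ converges. Hence
\begin{equation}\label{e:pars2}
\sum_{a}\big(1+|a|^2/|s|^2\big)|\hat H_\infty(s;a)|^2\ll1.
\end{equation}
The vectors special for $\xi$ lie on a line. So Proposition~\ref{p:fin}(2)
and Cauchy--Schwarz give $W_{\xi,b}(s)\ll|s|^{1/2+\eps}$.

For $\sigma>1$, the function $Z_\tr+Z_{\xi,b}$ is the mean of $Z_{b+b'}$ as
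$b'$ runs over the circle of direction $\xi$ in $\R^2/\Z^2$. Therefore
$W_{\xi,b}$ satisfies \eqref{e:Zb}. Both estimates now follow from the
Phragm\'en--Lindel\"of principle, applied to $W_{\xi,b}$ and to
$(W_{\xi,b}-W_{\xi,b'})/s$ in the strip $\sigma_2+\eps\le\sigma\le1+\eps$.
\end{proof}

\section{The trivial character}

\subsection*{Meromorphic continuation}
The integral $\hat H_\infty(s;0)$ converges absolutely for $\sigma>\sigma_2$.
Let $K_\alpha$ be the field of definition of $D_\alpha$, and
$K_{\alpha\alpha'}$ that of the unordered pair $\{D_\alpha,D_{\alpha'}\}$.

\begin{prop}\label{p:triv}
We have
\[
\hat H_\fin(s;0)=G(s)\prod_\alpha\zeta_{K_\alpha}(e_\alpha(s))
\prod_{\{\alpha,\alpha'\}}
\zeta_{K_{\alpha\alpha'}}(e_\alpha(s)+e_{\alpha'}(s))^{-1},
\]
where the products run over the Galois orbits of components and of pairs of
disjoint components. Here $G(s)=\sum g_nw_n^{-s}$, with $g_1\ne0$ and
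$0<w_1<w_2<\cdots$, converges absolutely for $\sigma>\theta_X$. For $X=X_r$
it converges absolutely for $\sigma>2/3$.
\end{prop}
\begin{proof}
For $p\notin S$ we integrate over the residue discs of $X$, as in Denef's
formula (compare \cite{CT2}). Put $t_\alpha=p^{-e_\alpha(s)}$. The set
$\Z_p^2$ contributes $1$. A component fixed by Frobenius has $p+O(1)$
rational points which are not nodes, and each contributes
$p^{-1}(1-p^{-1})t_\alpha/(1-t_\alpha)$. A rational node contributes
\[
\frac{(1-p^{-1})^2\,t_\alpha t_{\alpha'}}{(1-t_\alpha)(1-t_{\alpha'})}
\qquad\text{or}\qquad
\frac{(1-p^{-2})\,t_\alpha t_{\alpha'}}{1-t_\alpha t_{\alpha'}},
\]
according as its branches are fixed or exchanged.

Dividing by the Euler factor of the first product means multiplying by
$\prod_O(1-\prod_{\alpha\in O}t_\alpha)$, where $O$ runs over the Frobenius
orbits. The result is $1+\sum_Ac_p(A)\prod_{\alpha\in A}t_\alpha$, summed over
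the non-empty Frobenius-stable sets $A$, with $c_p(A)\ll1$. The formulas above
give $c_p(A)=O(1/p)$ for a single component or an adjacent pair, and
$c_p(A)=-1+O(1/p)$ for a disjoint pair. Division by the Euler factor of the
second product removes these terms $-1$.

By \eqref{e:A}, for $\sigma>\theta_X$ the sum
$\sum_{\alpha\in A}e_\alpha(\sigma)$ exceeds $0$, $1/2$, $1$ when $|A|=1$,
$|A|=2$, $|A|\ge3$ respectively. So the remaining non-constant terms have
total absolute value $O(p^{-1-\eta})$ for some $\eta>0$. For $p\in S$, the
local factor is a non-zero series of the stated form, absolutely convergent
for $\sigma>\sigma_2$.

On $X_r$, with exceptional curves $D_1,\dots,D_r$, the same formulas give
\[
(1-t_0)\hat H_p(s;0)=1-\frac{t_0}{p^2}
+\Big(1-\frac1p\Big)\sum_{k=1}^r\frac{t_k-t_0/p}{1-t_k}.
\]
Thus $c_p(A)=O(1/p)$ whenever $0\in A$. As $e_0(\sigma)>0$ and
$e_k(\sigma)>1/3$ for $\sigma>2/3$, the last assertion follows.
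\end{proof}

\subsection*{Growth in vertical strips}
For a field $F$ of degree $d$, the Riemann hypothesis for $\zeta_F$ gives, for
$|t|\ge1$, the bounds $\zeta_F(u+it)\ll|t|^{d\max(0,1/2-u)+\eps}$ if $u>0$
and $1/\zeta_F(u+it)\ll|t|^\eps$ if $u>1/2$ \cite[\S5.7]{IK}. So under (RH),
in the range of Proposition~\ref{p:triv}, the only pole of $Z_\tr$ is at $1$,
and
\begin{equation}\label{e:up}
\hat H_\fin(s;0)\ll|t|^{\mu(\sigma)+\eps}\qquad(|t|\ge1).
\end{equation}

For a meromorphic function $f$, let $\nu_f(\sigma)$ be the infimum of the
$\nu\ge0$ such that $\int_{-T}^T|f(\sigma+it)|^2dt\ll T^{1+2\nu}$ for $T\ge1$.
It is classical that $\nu_\zeta(u)=\max(0,1/2-u)$ for $u\ne1$
\cite[Ch.~VII]{Ti}.

\begin{prop}\label{p:low}
Assume \textup{(RH)} or $K=\Q$. Suppose that $H$ is flat and $\kappa=0$, or
that the metric is smooth and $\kappa=1$. Then
$\nu_{Z_\tr}(\sigma)\ge\mu(\sigma)-\kappa$ for all but finitely many
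$\sigma<1$ in the range of Proposition~\ref{p:triv}.
\end{prop}
\begin{proof}
For $T\ge2$ consider the mean
\[
J(f)=\frac1\pi\int_\R\log|f(\sigma+it)|\,\frac{T\,dt}{T^2+t^2},
\]
which is additive on products. Jensen's inequality, applied to
$|f|^2/(T+|t|)^{2\nu}$, gives
\begin{equation}\label{e:J1}
J(f)\le\nu\log T+O(1)\qquad(\nu>\nu_f(\sigma)).
\end{equation}
If $f$ is holomorphic and of polynomial growth for $\Re(s)\ge\sigma$, then
subharmonicity gives
\begin{equation}\label{e:J2}
J(f)\ge\log|f(\sigma+T)|.
\end{equation}
We bound $J$ from below on each factor of $Z_\tr$, omitting those $\sigma$
for which one of the zeta functions has a pole on the line.

Applying \eqref{e:J2} to $\zeta_F(w)(w-1)/(w+1)$ shows that the mean of
$\log|\zeta_F(u+i\lambda t)|$ is at least $-O(1)$ for $u,\lambda>0$. We use
this directly if $e_\alpha(\sigma)\ge1/2$, and after the functional equation
otherwise. The first product in Proposition~\ref{p:triv} then contributes at
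least $\mu(\sigma)\log T-O(1)$. The zeta functions in the second product have
$\nu=0$, by our hypothesis. So that product contributes at least
$-o(\log T)$, by \eqref{e:J1}. Applying \eqref{e:J2} to $w_1^sG(s)$ gives
$J(G)\ge-O(1)$.

It remains to treat $f(s)=\hat H_\infty(s;0)$. Suppose first that $h$ is
smooth, with minimum $h_0$. The function $h_0^sf(s)$ is bounded for
$\Re(s)\ge\sigma$. At $s=\sigma+T$ it is $\gg1/T$, as one sees by integrating
over a disc of radius $T^{-1/2}$ around a minimum. So $J(f)\ge-\log T-O(1)$.

Suppose next that $h=h_1$ on a set of positive measure. The mean of
$h_1^{it}f(\sigma+it)$ over an interval of length $L$ tends to a positive
limit as $L\to\infty$, uniformly in the interval. Hence the vertical
translates of $f$ form a normal family whose closure does not contain $0$.
It follows that $\int_n^{n+1}\log|f(\sigma+it)|\,dt$ is bounded below
uniformly in $n$. As $f$ is bounded on the line, $J(f)\ge-O(1)$.

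Altogether $J(Z_\tr)\ge(\mu(\sigma)-\kappa-o(1))\log T$, and \eqref{e:J1}
concludes the proof.
\end{proof}

\section{The error term}\label{s:error}

\subsection*{Volumes of height balls}
Let $V(B)$ be the volume of $\{x\in\A^2:H(x)\le B\}$, so that
$Z_\tr(s)=\int y^{-s}dV(y)$. Define
\begin{gather*}
BP_\tr(\log B)=\Res_{s=1}Z_\tr(s)B^s/s,\qquad
E_\tr(B)=V(B)-BP_\tr(\log B),\\
c_b=\sum_{\xi\in\Sigma(\Q)}\Res_{s=1}Z_{\xi,b}(s),\qquad
E_b(B)=N_b(B)-BP_\tr(\log B)-c_bB.
\end{gather*}
The polynomial of the introduction is $P=P_\tr+c_0$, and $E=E_0$.

\begin{lem}\label{l:planch}
Let $A(y)$ be non-decreasing and zero near $0$, and suppose that
$f(s)=\int y^{-s}dA(y)$ converges for $\sigma>1$. Let $0<\theta<1$, and let
$R(y)=A(y)-yQ(\log y)$ for a polynomial $Q$.
\begin{enumerate}
\item Suppose that $f$ extends to $\sigma>\theta$ with polynomial growth and
no pole but $1$, and that $yQ(\log y)=\Res_{s=1}f(s)y^s/s$. If
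$\nu_f(\sigma)<1/2$ for $\theta<\sigma<1$, then $\Theta(R)\le\theta$.
\item If $\Theta(R)<\theta$, then
$\limsup_{\sigma\downarrow\theta}\nu_f(\sigma)<1/2$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue as in \cite[\S12.5]{Ti}. In (1), the function $f(s)/s$ is square
integrable on each line $\theta<\sigma<1$. After shifting the contour in a
smoothed Perron formula, Plancherel's theorem gives
$\int|R(y)|^2y^{-2\sigma-1}dy<\infty$.

In (2), choose $\max(0,\Theta(R))<\sigma_0<\theta$. Partial summation
continues $f$ to $\Re(s)\ge\sigma_0$, with polynomial growth and no pole
but $1$. Plancherel's theorem gives $\nu_f(\sigma_0)\le1/2$. Since $\nu_f=0$
for $\sigma>1$, the convexity of mean values \cite[\S7.8]{Ti} yields
$\nu_f(\sigma)\le(1-\sigma)/(2-2\sigma_0)$ for $\sigma_0<\sigma<1$.
\end{proof}

\subsection*{Comparison of points and volumes}
Call $\gamma\in[\sigma_2,1)$ \emph{admissible} if, for all $\sigma>\gamma$
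close enough to $\gamma$, the integrals $\int_\R|Z_{\xi,b}(s)/s|^2dt$ are
bounded uniformly in $b$.

\begin{lem}\label{l:adm}
The following numbers are admissible: $\sigma_2$, if $\rho\ge4$ or $X=\P^2$;
$5/7$, if $\rho=3$; and $7/10$, if $X=\F_1$ and \textup{(RH)} holds.
\end{lem}
\begin{proof}
By Proposition~\ref{p:sum}(2), uniformly in $b$,
\[
\nu_{Z_{\xi,b}}(\sigma)\le\rho(1-\sigma)/2+\max(0,3/2-\lambda_\xi\sigma).
\]
This is less than $1/2$ in the first two cases. (For $\P^2$, the curve
$D_\xi$ is exceptional, so $\lambda_\xi\ge3$.)

Let $X=\F_1$. For both structures $\Sigma=\{\xi\}$, and $x_2$ defines the
ruling. For $p\notin S$, the integral of $H_p^{-s}$ over the line $x_2=y$ is
\[
\frac{1-p^{-2s}}{1-p^{1-2s}}\,\max(1,|y|_p)^{1-3s}.
\]
Now $Z_\tr+Z_{\xi,b}$ is the sum over $y\in\Q$ of the adelic integrals of
$H_b^{-s}$ over these lines. Writing $\zeta^S$ for $\zeta$ without its
factors in $S$, we get
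\[
Z_\tr(s)+Z_{\xi,b}(s)=\frac{\zeta^S(2s-1)}{\zeta^S(2s)}f(s),\qquad
f(s)=\int w^{-s}\,d\omega(w),
\]
with $\omega$ a positive measure. For $\sigma>2/3$, the part of $f$ coming
from $Z_\tr$ is $\zeta(3s-2)$ times a bounded function. With
Proposition~\ref{p:sum}(2), this shows that $f$ has only a simple pole at
$1$ there, and is $O(|t|^{1/2})$ for $|t|\ge1$.

Let $2/3<\sigma<5/6$. Split $f$ into smooth dyadic pieces $f_M$ with
$w\asymp M$. Mellin inversion gives
\[
f_M(s)\ll M^{1-\sigma}|s|^{-2}+M^{2/3-\sigma+\eps}|s|^{1/2}.
\]
For $|t|\le T$, the pieces with $M\ge T^3$ thus contribute
$O(T^{5/2-3\sigma+\eps})$. For the others we use the majorant principle
\cite[Ch.~7]{Mo}: as $\omega\ge0$, the integral of $|f_M|^2$ over any
interval of length $L$ is at most a constant times its integral over
$[-L,L]$. Taking $L=M^{1/3}$ bounds the quadratic mean of $f_M$ on $[-T,T]$
by $O(M^{5/6-\sigma+\eps})$. Hence $\nu_f(\sigma)\le5/2-3\sigma$, uniformly
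in $b$. By (RH) and \eqref{e:up}, we get
$\nu_{Z_{\xi,b}}(\sigma)\le4-5\sigma<1/2$ for $7/10<\sigma<3/4$.
\end{proof}

\begin{prop}\label{p:comp}
If $\gamma$ is admissible, then
$\max(\Theta(E),\gamma)=\max(\Theta(E_\tr),\gamma)$.
\end{prop}
\begin{proof}
Fix smooth compactly supported probability densities $\phi$ on $\R^2$ and
$\phi_1$ on $\R$. The function $\Phi(s)=\int e^{us}\phi_1(u)\,du$ decays
rapidly in vertical strips. Let $T=B^{1-\gamma}$ and
\[
\tilde N(y)=\iint N_{b/T}(ye^{u/T})\phi(b)\phi_1(u)\,db\,du,\qquad
\tilde V(y)=\int V(ye^{u/T})\phi_1(u)\,du.
\]
By \eqref{e:poisson},
\begin{equation}\label{e:perron}
\tilde N(y)=\frac1{2\pi i}\int_{\sigma=2}\sum_{a}\check\phi(a/T)\hat H(s;a)\,
\Phi(s/T)\,y^s\,\frac{ds}s.
\end{equation}
The term $a=0$ is $\tilde V(y)$. We estimate the other terms in quadratic
mean over $y\asymp B$, using Plancherel's theorem.

For the generic terms, move to $\sigma=\sigma_1+\eps$. Their sum is
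$O(|s|T^\eps)$ by Proposition~\ref{p:sum}(1). So they contribute
$O(B^{\sigma_1+\eps}T^{1/2})$, which is $O(B^{\gamma+\eps})$ because
$T\le B^{1/\rho}$. For the special terms, move to $\sigma=\gamma+\eps$. The
integral contributes $O(B^{\gamma+\eps})$ by admissibility, and the residue
is $c_0y+O(BT^{-1+\eps})$ by Proposition~\ref{p:sum}(2). Thus
\[
\tilde N(y)=\tilde V(y)+c_0y+R(y),
\]
where $R$ has quadratic mean $O(B^{\gamma+\eps})$ on $y\asymp B$.

By \eqref{e:lip} and monotonicity, there is a constant $C$ such that
\begin{equation}\label{e:sand}
N(ye^{-C/T})\le\tilde N(y)\le N(ye^{C/T}),
\end{equation}
and likewise for $V$. Therefore, for $y\asymp B$,
\[
|E(y)|\le\sum_\pm\big(|E_\tr(ye^{\pm2C/T})|+|R(ye^{\pm C/T})|\big)
+O(B^{1+\eps}/T).
\]
The same holds with $E$ and $E_\tr$ exchanged, and the proposition follows.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}
(1) For $\sigma>\theta_X$ we have $\mu(\sigma)<1/2$. So \eqref{e:up} and
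Lemma~\ref{l:planch}(1) give $\Theta(E_\tr)\le\theta_X$. By Lemma~\ref{l:adm}
and the remarks after \eqref{e:A}, some $\gamma\le\theta_X$ is admissible.
Hence $\Theta(E)\le\theta_X$, and partial summation continues $Z(s)$.

If $|E(B)|=\Delta$, the monotonicity of $N$ gives $|E|\ge\Delta/2$ on an
interval of length $\gg\Delta B^{-\eps}$ with endpoint $B$. Thus
$\Delta^3\ll B^{1+2\theta_X+\eps}$.

(2) Proposition~\ref{p:low} gives
\begin{equation}\label{e:half}
\limsup_{\sigma\downarrow\theta_X}\nu_{Z_\tr}(\sigma)\ge1/2.
\end{equation}
So $\Theta(E_\tr)\ge\theta_X$ by Lemma~\ref{l:planch}(2). The number
$\max(5/7,\sigma_2)$ is always admissible. If $\theta_X$ exceeds it, then
Proposition~\ref{p:comp}, applied to $H_b$, gives $\Theta(E_b)\ge\theta_X$.

In general, the set of $b$ with $\Theta(E_b)<\theta_X$ is the union of the sets
\[
C_j=\Big\{b:\ \int_1^\infty|E_b(y)|^2y^{-1-2\theta_X+1/j}\,dy\le j\Big\},
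\qquad j\ge1.
\]
These are closed by Fatou's lemma, since $b'\to b$ implies
$E_{b'}(y)\to E_b(y)$ for all but countably many $y$. Suppose that some $C_j$
contains the support of a smooth probability density $\phi$. By Minkowski's
inequality, $\int E_b\phi(b)\,db$ has exponent less than $\theta_X$. So
Lemma~\ref{l:planch}(2) applies to $f=\int Z_b\phi(b)\,db$.

On the other hand, $\check\phi$ decays rapidly and
$|\hat H_\infty(s;a)|\le\hat H_\infty(\sigma;0)$. Hence \eqref{e:poisson} and
Proposition~\ref{p:fin} give
\[
f(s)-Z_\tr(s)\ll1+\sum_\xi|\zeta(e_\xi(s))|\qquad(\sigma>\sigma_2).
\]
As $e_\xi(\sigma)>1/3$, we get $\nu_{f-Z_\tr}(\sigma)\le1/6$ for
$\theta_X<\sigma<1$. This contradicts \eqref{e:half}. So every $C_j$ is
nowhere dense. \qed

\section{Blow-ups of $\P^2$}

\subsection*{Preliminaries}
Let $X=X_r$ with $r\ge3$. Then $\sigma_1=1/2$, $\sigma_2=2/3$, and
\[
\mu(\sigma)=(5/2-3\sigma)+r(3/2-2\sigma)\qquad(\sigma\le3/4).
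\]
In particular $\mu(\theta'_r)=3/2$. For the height of \cite{CT1},
\[
h(x)=(1+|x|^2)^{(3-r)/2}\prod_{j=1}^r(1+\ell_j(x)^2)^{1/2}.
\]
We need two decay estimates for its Fourier transform.

\subsection*{The Fourier transform at the trivial character}

\begin{lem}\label{l:morse}
For almost all $(\ell_j)$, we have $\hat H_\infty(s;0)\ll1/|s|$ for
$\sigma>2/3$.
\end{lem}
\begin{proof}
Almost all tuples satisfy $|\det(\ell_j,\ell_k)|\ge\|\ell_j\|+\|\ell_k\|$ for
$j\ne k$. By Cramer's rule, at most one $j$ then has $|\ell_j(x)|<|x|$. Hence
\[
x\cdot\nabla\log h=\sum_j\frac{\ell_j(x)^2}{1+\ell_j(x)^2}
-\frac{(r-3)|x|^2}{1+|x|^2}\ge\frac{2|x|^2}{1+|x|^2}.
\]
So the origin is the only critical point, and it is non-degenerate. On a
compact set the bound follows by stationary phase. Near the boundary,
$z_\alpha\,\partial(\log h)/\partial z_\alpha$ is close to $-\rho_\alpha$,
and we integrate by parts on each dyadic piece.
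\end{proof}

\subsection*{The Fourier transform at a special character}
Fix $k$ and take $x_2=\ell_k$. Define a vector field $\vartheta$ locally on
$X(\R)$ as follows.
\begin{itemize}
\item On $\R^2$, it is $\partial_1$. Near $D_k$, it is $x_1\partial_1$.
\item Near $D_j$, for $j\ne0,k$, choose $x_1=\ell_j$. It is $x_1\partial_1$
near $D_0\cap D_j$ and $\partial_1$ elsewhere.
\item Near the remaining points of $D_0$, it is $x_2\partial_1$.
\end{itemize}
These fields are logarithmic, so the functions $\vartheta^n\log h$, $n\ge1$,
are smooth up to the boundary.

\begin{lem}\label{l:type}
For almost all $(\ell_j)$ and every $k$, the functions $\vartheta^n\log h$,
$n=1,2,3$, have no common zero on $X(\R)$.
\end{lem}
\begin{proof}
The exceptional tuples of pairwise independent real forms make up a
semi-algebraic subset of $\R^{2r}$. It suffices to show that it has positive
codimension. Fix $\ell_k$, and let $e$ be the vector $\partial_1$.

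The function $\vartheta\log h$ equals $2$ on $D_k$ and $1$ at $D_0\cap D_j$.
On the rest of $D_j$ it is $x_1/(1+x_1^2)$, whose only zero is simple.

Let $x\in\R^2$ with $\ell_k(x)\ne0$, and put
$\omega_j=\ell_j(e)/(\ell_j(x)+i)$ for $j\ne k$. These are complex
coordinates on the space of the remaining forms. A common zero at $x$
prescribes $\Re\sum_j\omega_j^n$ for $n=1,2,3$. The $2(r-1)\ge4$ numbers
$\omega_j,\bar\omega_j$ are distinct, so by Vandermonde's determinant this
condition has codimension $3$. The point $x$ has only two parameters.

At a point of $D_0$ which is not a node, given by a direction $x$, use the
distinct real numbers $\omega_j=\ell_j(e)/\ell_j(x)$ instead. The equations
for $n=1,2$ have codimension $2$, and the point has one parameter.

Finally let $x=ue$. At $u=0$ a common zero requires
$\sum\ell_j(e)^2=(r-3)|e|^2$, a proper condition. For $u\ne0$, put
$y_0=1/(u^2+|e|^{-2})$ and $y_j=1/(u^2+\ell_j(e)^{-2})$. Differentiating with
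respect to $u^2$, we see that a common zero gives
\[
\sum_{j\ne0,k}y_j^n=(r-3)y_0^n\qquad(n=1,2,3).
\]
Then $\sum y_j(y_j-y_0)^2=0$. So all $y_j$ equal $y_0$, and $r-1=r-3$, which
is absurd.
\end{proof}

\begin{lem}\label{l:special}
For almost all $(\ell_j)$, we have $\nu_{Z_{\xi,b}}(\sigma)\le1/3$ for
$2/3<\sigma<1$, uniformly in $b$. In particular $2/3$ is admissible.
\end{lem}
\begin{proof}
Let $\xi$ be the zero of $\ell_k$. Complete $x_2=\ell_k$ to an integral basis
and put $F_s(y)=\int_{x_2=y}h^{-s}dx_1$. Use a dyadic partition of unity on
$X(\R)$, with charts so small that one of the functions of
Lemma~\ref{l:type} is bounded away from zero on each.

On a piece $\chi$, parametrize the line $x_2=y$ by the time $\tau$ of the
flow of $\vartheta$. The support lies in $O(1)$ intervals of bounded length.
On them $\chi$, $\log h$ and $\log|dx_1/d\tau|$ have bounded derivatives of
each positive order. Van der Corput's lemma \cite[Ch.~VIII, \S1]{St} bounds
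the integral by $|s|^{-1/3}$ times the integral of $h^{-\sigma}$ over a
slightly larger piece. These pieces have bounded overlap. The same argument
applies with the extra smooth factor $\partial_2\log h$. So
\[
|F_s(y)|+|F_s'(y)/s|\ll|s|^{-1/3}F_\sigma(y).
\]
The periodization of $F_\sigma$ is bounded for $\sigma>2/3$, by
\eqref{e:lip}. Parseval's formula on $\R/\Z$ now shows that the sum
\eqref{e:pars2}, restricted to the vectors special for $\xi$, is
$O(|s|^{-2/3})$. As in Proposition~\ref{p:sum}(2), this gives
$W_{\xi,b}(s)\ll|s|^{1/6+\eps}$. The factor $\zeta(2s-1)$ has $\nu\le1/6$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:p2}}
Let $r\ge7$, so that $\theta'_r>2/3$. For any smooth metric,
Proposition~\ref{p:low} with $\kappa=1$ and Lemma~\ref{l:planch}(2) give
$\Theta(E_\tr)\ge\theta'_r$. Proposition~\ref{p:comp} transfers this to $E$
whenever some $\gamma<\theta'_r$ is admissible. For almost all tuples we may
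take $\gamma=2/3$, by Lemma~\ref{l:special}. For $r\ge17$ we may always take
$\gamma=5/7$. This proves the lower bounds.

Assume (RH). By \eqref{e:up} and Lemma~\ref{l:morse}, we have
$Z_\tr(s)\ll|t|^{\mu(\sigma)-1+\eps}$ for $\sigma>2/3$ and $|t|\ge1$. So
Lemma~\ref{l:planch}(1) and Proposition~\ref{p:comp} give
$\Theta(E)\le\max(2/3,\theta'_r)$.

For the pointwise bound, take $T=B^{1/4}$ in \eqref{e:perron}. Move the
generic, special and trivial terms to the lines $1/2+\eps$, $2/3+\eps$ and
$3/4+\eps$ respectively, and take absolute values. Since $\mu(3/4)=1/4<1$, we
obtain for $y\asymp B$
\[
\tilde N(y)-yP(\log y)\ll
B^\eps\big(B^{1/2}T+B^{2/3}T^{1/3}+B^{3/4}+B/T\big)\ll B^{3/4+\eps}.
\]
The last term in parentheses comes from the residues. We conclude by
\eqref{e:sand}. \qed

\begin{rem}
Three questions are not settled here. We do not prove the pointwise bound
$E(B)\ll B^{\theta_X+\eps}$, which is the analogue of the conjectured bound
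in the divisor problems of Dirichlet and Piltz. We do not treat the forms of
$\P^1\times\P^1$, where $\theta_X=5/8$ lies below the limit $2/3$ of our
estimate for generic characters. For the same reason, Theorem~\ref{t:p2}
gives only an upper bound when $r\le6$.
\end{rem}

\end{document}
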